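\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title[Sharp Bounds for Simplex Averaging Operators]{Simplex Averaging Operators: the Full Banach Range\\ and Sharp quasi-Banach Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Lebesgue space bounds in the Banach range, endpoints included, for the $k$-simplex averaging operator $S^k$ in every dimension $d\ge k$. The key estimate is $S^k\colon L^{\frac{d+k}{d}}\times\cdots\times L^{\frac{d+k}{d}}\to L^{\frac{d+k}{k}}$. For the triangle averaging operator we also lower the quasi-Banach exponent $\frac{d+1}{d}$ of \cite{IPS} in every dimension $d\ge2$. When $d\ge 6$ we show that $L^p\times L^p\to L^{p/2}$ holds if and only if $p\ge\frac{d+2}{d+1}$. This improves the bounds of \cite{IPS} and \cite{IPP}.
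\end{abstract}

\section{Introduction}

Fix $d\ge k\ge1$ and linearly independent vectors $u_1,\dots,u_k\in\R^d$, and put $u_0=0$. With $\mu$ the Haar probability measure on $O(d)$, the $k$-simplex averaging operator is
\[
S^k(f_1,\dots,f_k)(x):=\int_{O(d)}f_1(x-Ru_1)\cdots f_k(x-Ru_k)\,d\mu(R).
\]
The simplex need not be regular. For the equilateral triangle with unit sides we write $T:=S^2$.

Iosevich, Palsson, and Sovine \cite{IPS} proved that $T\colon L^{\frac{d+1}{d}}\times L^{\frac{d+1}{d}}\to L^s$ for $\frac{d+1}{2d}\le s\le1$, and they found all bounds for $T$ with target $L^1$. Our first theorem extends their characterization to every Banach target and lowers their exponent.

\begin{theorem}\label{t1}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] For $1\le p,q,r\le\infty$, we have $T\colon L^p\times L^q\to L^r$ if and only if
\begin{equation}\label{BF}
\frac1r\le\frac1p+\frac1q\le\frac dr,\qquad \frac dp+\frac1q\le d-1+\frac1r,\qquad \frac1p+\frac dq\le d-1+\frac1r.
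\end{equation}
In particular, $T\colon L^{\frac{d+2}{d}}\times L^{\frac{d+2}{d}}\to L^{\frac{d+2}{2}}$.
\item[(ii)] We have $T\colon L^p\times L^p\to L^{p/2}$ for all $p>\kappa_d$, where
\[
\kappa_2=\tfrac43,\qquad\kappa_3=\tfrac{14}{11},\qquad\kappa_4=\tfrac{52}{43},\qquad\kappa_d=\tfrac{d+2}{d+1}\quad(d\ge5).
\]
\end{enumerate}
\end{theorem}

\noindent In every dimension $\kappa_d<\frac{d+1}{d}$. For $d\ge5$ the exponent $\kappa_d$ is optimal, and we can describe the bounds $L^p\times L^p\to L^r$ with $r<1$ up to their boundary.

\begin{theorem}\label{t2}
Let $1\le p\le\infty$ and $0<r<1$. If $d\ge4$ and $T\colon L^p\times L^p\to L^r$, then
\begin{equation}\label{qb}
\frac1r\le\frac2p,\qquad p\ge\frac{d+2}{d+1},\qquad\frac{2(d+1)}{p}\le2d-1+\frac1r.
\end{equation}
Conversely, \eqref{qb} implies $T\colon L^p\times L^p\to L^r$ if $d\ge6$ and the third inequality is strict, or if $d=5$ and the second and third are strict. In particular, for $d\ge6$,
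\[
T\colon L^{\frac{d+2}{d+1}}\times L^{\frac{d+2}{d+1}}\to L^s\quad\text{for all }\ \tfrac{d+2}{2d+2}\le s<\tfrac{d+2}{d+4}.
\]
\end{theorem}

\noindent Theorem \ref{t1}(i) is the case $k=2$ of our result for simplices.

\begin{theorem}\label{t3}
Let $d\ge k$ and $1\le p_1,\dots,p_k,r\le\infty$. Put $a_0=1-\frac1r$ and $a_i=\frac1{p_i}$ for $i\ge1$. Then $S^k\colon L^{p_1}\times\cdots\times L^{p_k}\to L^r$ if and only if
\begin{equation}\label{poly}
\sum_{j=0}^ka_j\ge1\qquad\text{and}\qquad da_i+\sum_{j\ne i}a_j\le d\quad\text{for }i=0,\dots,k.
\end{equation}
In particular, $S^k\colon L^{\frac{d+k}{d}}\times\cdots\times L^{\frac{d+k}{d}}\to L^{\frac{d+k}{k}}$.
\end{theorem}

\noindent It follows that both restricted strong-type bounds of \cite[Theorem 1.2]{IPS} hold in strong type.

We do not determine the quasi-Banach range for $p\neq q$, the boundary cases omitted from Theorem \ref{t2}, or the optimal exponent in Theorem \ref{t1}(ii) for $d\le4$.

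\section{Bounds of Iosevich, Palsson, and Pham}

The most recent $L^p$-improving bounds for $T$ that we know of were obtained with Fourier integral operators and analytic interpolation.

\begin{theorem}[Theorem 1.1 and Corollary 1.2 of \cite{IPP}]
For $d\ge4$,
\[
T\colon L^{\frac{d+1}{d-1}}\times L^{\frac{d^2-1}{d^2-3d+4}}\to L^{\frac{d+1}{2}}
\qquad\text{and}\qquad
T\colon L^{\frac{3(d^2-1)}{3d^2-7d+6}}\times L^{\frac{3(d^2-1)}{3d^2-7d+6}}\to L^{\frac{3(d^2-1)}{7d-9}}.
\]
In particular, $T\colon L^{\frac{d+3}{d}}\times L^{\frac{d+3}{d}}\to L^{\frac{d+3}{3}}$.
\end{theorem}

\noindent These exponents satisfy every inequality in \eqref{BF} strictly. For example, when $d=4$ the symmetric estimate above is $L^{45/26}\times L^{45/26}\to L^{45/19}$, while Theorem \ref{t1} gives $L^{3/2}\times L^{3/2}\to L^3$.

\section{Background}

Greenleaf and Iosevich \cite{GI} introduced $T$ in the plane. Its planar Banach range was found by Greenleaf, Iosevich, Krause, and Liu \cite{GIKL}, with restricted strong type at $L^2\times L^2\to L^2$. Palsson and Sovine \cite{PS} and Cook, Lyall, and Magyar \cite{CLM} obtained quasi-Banach bounds in higher dimensions. The necessity of \eqref{BF} is due to Borges and Foster \cite[Proposition 14]{BoF}. They also raised the question of whether $T$ has H\"older bounds beyond those lifted from $L^1$ in \cite{IPS}. Theorem \ref{t1}(ii) shows that it does. When $d=k$, the symmetric endpoint in Theorem \ref{t3} can also be deduced from the nonlinear Brascamp--Lieb inequality \cite{BBBCF}.

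Our proofs draw on several known ideas. The duality between multilinear inequalities and entropy inequalities is that of Carlen and Cordero-Erausquin \cite{CCE}. The passage from cubes to $\R^d$ follows Grafakos and Kalton \cite{GK} and \cite[Section 4]{IPS}. Attaching several neighbors to a point and changing variables is in the spirit of Christ's method of refinements \cite{Ch98}. We implement it with conditionally independent copies, as in work on Sidorenko's conjecture \cite{LS}. Lemma \ref{det} is an entropy form of known bounds for determinant functionals \cite{Ch84,Gr}. The examples in Section \ref{ex} are modeled on Lenz's unit distance configuration \cite{Er} and on Stovall's quasi-extremals \cite{St}.

\section{Lebesgue Space Bounds from Entropy Inequalities}

\subsection{Measures and entropies}
Put $\ell_{ij}=|u_i-u_j|$, and let $\nu$ be the image of $dx\,d\mu(R)$ under $(x,R)\mapsto(x-Ru_i)_{i=0}^k$. Then
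\[
\int f_0\,S^k(f_1,\dots,f_k)\,dx=\int\prod_{i=0}^kf_i(v_i)\,d\nu(v).
\]
For $K\subseteq\{0,\dots,k\}$ write $v_K=(v_l)_{l\in K}$, and let $\nu_K$ be the corresponding marginal of $\nu$. If $i\notin K$, then $\nu_{K\cup\{i\}}=\nu_K(dv_K)\,\sigma_i(dv_i|v_K)$. Here $\sigma_i$ is Lebesgue measure if $K=\emptyset$, and is otherwise the normalized measure on a sphere of dimension $d-|K|$. In both cases
\begin{equation}\label{leray}
\sigma_i(dv|v_K)=c_{i,K}\prod_{l\in K}\delta(|v-v_l|^2-\ell_{il}^2)\,dv.
\end{equation}
As usual, $\prod_l\delta(G_l(v))\,dv$ means surface measure on $\{G=0\}$ divided by $|\bigwedge_l\nabla G_l|$. By the implicit function theorem, such measures can be integrated in any order on sets where the relevant gradients are linearly independent.

If a random variable $W$ has density $\rho$ with respect to a reference measure $\lambda$, its entropy is $h(W):=-\E\log\rho(W)$. Conditional entropies are defined in the same way from conditional densities and conditional reference measures, and they obey the chain rule. We write $H$ for the entropy of a discrete variable and $I(\cdot\,;\cdot)\ge0$ for mutual information. Jensen's inequality applied to $F/\rho$ gives
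\begin{equation}\label{G}
h(W)+\E\log F(W)\le\log\int F\,d\lambda\qquad(F\ge0),
\end{equation}
and we also use \eqref{G} conditionally. If $\int F\,d\lambda<\infty$, the positive part of $\log(F/\rho)(W)$ is integrable.

Fix a small $\varepsilon_0>0$ depending on $d$ and the simplex. We call a random simplex $V=(V_0,\dots,V_k)$ \emph{admissible} if it has a bounded density with respect to $\nu$, if $V_0\in Q_0:=[0,1]^d$, and if for some fixed $R_0\in O(d)$
\begin{equation}\label{loc}
|V_i-V_j-R_0(u_j-u_i)|\le\varepsilon_0\quad\text{for all }i,j.
\end{equation}
The reference measures for $V_K$, and for $V_i$ given $V_K$, are $\nu_K$ and $\sigma_i(\cdot|V_K)$. Every marginal density is bounded and has support of bounded measure. Hence all these entropies are finite and at most $C$. Also $h(V)\le h(V_K)$ for $K\neq\emptyset$. Constants $C$ never depend on $V$, and in particular not on the supremum of its density.

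\subsection{From entropies to norms}
Let $\cE$ be the set of $a\in\R^{k+1}$ for which there is a constant $C$ such that
\[
h(V)\le\sum_{i=0}^ka_ih(V_i)+C\quad\text{for all admissible }V.
\]
The set $\cE$ is convex and contains $0$. Since $h(V_i)\le C$, decreasing a coordinate of a point of $\cE$ gives another point of $\cE$.

\begin{proposition}\label{dual}
Let $1\le p_i\le\infty$, $0<r<\infty$, and $a=(1-\frac1r,\frac1{p_1},\dots,\frac1{p_k})$. If $a\in\cE$ and $\sum a_i\ge1$, then $S^k\colon L^{p_1}\times\cdots\times L^{p_k}\to L^r$.
\end{proposition}

\begin{proof}
By monotone convergence we may take the $f_i$ nonnegative and simple. By compactness of $O(d)$ we may insert into the integral a translation invariant indicator function $\chi(v)$ on whose support \eqref{loc} holds. Let $F$ be the resulting piece of $S^k(f_1,\dots,f_k)$. For $t>0$ put $\Omega=Q_0\cap\{F>t\}$ and $M=\int_\Omega F^r$, and suppose that $M>0$. The density
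\[
M^{-1}1_\Omega(v_0)F(v_0)^{r-1}\chi(v)\prod_{i\ge1}f_i(v_i)
\]
defines an admissible $V$, and $V_0$ has density $M^{-1}1_\Omega F^r$. Therefore
\[
h(V)-a_0h(V_0)=\frac1r\log M-\sum_{i\ge1}\E\log f_i(V_i).
\]
Let $Q^*$ denote the $(\max|u_i|)$-neighborhood of a cube $Q$. By \eqref{G},
\[
a_ih(V_i)+\E\log f_i(V_i)\le\log\|f_i\|_{L^{p_i}(Q_0^*)}.
\]
Using $a\in\cE$ and letting $t\to0$, we obtain $\|F\|_{L^r(Q)}\le C\prod_i\|f_i\|_{L^{p_i}(Q^*)}$ for $Q=Q_0$, and by translation for every unit lattice cube $Q$. Since $\frac1r\le\sum\frac1{p_i}$, we can sum the $r$th powers over $Q$ by H\"older's inequality.
\end{proof}

\subsection{Random determinants}

\begin{lemma}\label{det}
Let $W_0,\dots,W_n$ be independent points of $\R^n$ with a common density $\rho$. Suppose that $\log\rho(W_0)$ and $\log(1+|W_0|)$ are integrable. Then
\[
\E\log|\det(W_1-W_0,\dots,W_n-W_0)|\ge h(W_0)-C_n.
\]
\end{lemma}

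\begin{proof}
Let $\xi,\xi'$ be independent real variables with densities $\varphi,\psi$ and finite entropies, and let $b\in\R$. By the Hardy--Littlewood--Sobolev inequality, $F(s,t)=\varphi(s)^{3/4}\psi(t)^{3/4}|s+t+b|^{-1/2}$ has integral at most $C$. So \eqref{G} gives
\begin{equation}\label{hls}
\E\log|\xi+\xi'+b|\ge\tfrac12\big(h(\xi)+h(\xi')\big)-C.
\end{equation}

Write $W_a=(W_a^1,\dots,W_a^n)$ and $\eta_j=h(W_0^j|W_0^1,\dots,W_0^{j-1})$. The logarithm of each conditional density has integrable negative part, by comparison with $F(t)=(1+|t|)^{-2}$, and their sum is integrable. Hence the $\eta_j$ are finite, with sum $h(W_0)$.

Let $D_j$ be the absolute value of the determinant with rows $(1,W_a^1,\dots,W_a^j)$, $0\le a\le j$, so that $D_0=1$. Expanding along the last column gives $D_j=|\sum_ac_aW_a^j|$. The $c_a$ depend only on the first $j-1$ coordinates of the points, and each $|c_a|$ has the law of $D_{j-1}$. Condition on these coordinates and on $W_a^j$ for $a\ge2$, and apply \eqref{hls} to $c_0W_0^j$ and $c_1W_1^j$. This gives
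\[
\E\log D_j\ge\E\log D_{j-1}+\eta_j-C,
\]
where inductively $c_0c_1\ne0$ almost surely. Now sum over $j$.
\end{proof}

\begin{lemma}\label{sph}
Let $n\ge1$, and let $Y_1,\dots,Y_{n+2}$ be independent points with a common law on a sphere in $\R^{n+1}$ of radius $\varrho\in[\frac12,1]$. Suppose that their entropy $h$ with respect to surface measure is finite, and put $L=\E\log|Y_1-Y_2|$. Then
\begin{enumerate}
\item[(i)] $h\le\beta L+C_\beta$ for $0<\beta<n$;
\item[(ii)] $\E\log|\det(Y_2-Y_1,\dots,Y_{n+2}-Y_1)|\ge h+2L-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $Y_1=y$ and put $L(y)=\E\log|Y_2-y|$. Applying \eqref{G} with $F=|\cdot-y|^{-\beta}$ proves (i) and shows that $L(y)$ is finite.

The $n+1$ inverted points $W_a=(Y_a-y)/|Y_a-y|^2$, $a\ge2$, lie in a hyperplane at distance $1/(2\varrho)$ from the origin. Inversion multiplies $n$-dimensional measure at $Y_a$ by $|Y_a-y|^{-2n}$, so $h(W_a)=h-2nL(y)$. Moreover,
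\[
|\det(Y_2-y,\dots,Y_{n+2}-y)|=\frac1{2\varrho}\,|\det(W_3-W_2,\dots,W_{n+2}-W_2)|\prod_{a\ge2}|Y_a-y|^2,
\]
where the second determinant is taken in the hyperplane. By Lemma \ref{det}, the expected logarithm of this is at least $h-2nL(y)+2(n+1)L(y)-C$. Averaging in $y$ gives (ii).
\end{proof}

\section{Quasi-Banach Bounds for the Triangle Averaging Operator}

In this section $V=(X,Y,Z)$ is an admissible equilateral triangle, and
\[
A=h(Y),\qquad B=h(Z),\qquad P=h(Y,Z)\ge h(V).
\]
Let $Z'$ be a conditionally independent copy of $Z$ given $Y$. Then let $Y_1=Y,Y_2,\dots,Y_d$ be conditionally independent copies of $Y$ given $(Z,Z')$. Each of the pairs $(Y_a,Z)$ and $(Y_a,Z')$ has the law of $(Y,Z)$. So $|Z-Z'|$ and $|Y_1-Y_2|$ are at most $2\varepsilon_0$. Put
\[
L_1=\E\log|Y_1-Y_2|,\quad I_1=I(Y_1;Y_2),\qquad L_2=\E\log|Z-Z'|,\quad I_2=I(Z;Z').
\]
We use $L_1$ and $I_1$ only when $d\ge3$. Lemma \ref{sph}(i), applied given $Y$ with $\beta=\frac12$, shows that
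\begin{equation}\label{L2}
L_2\ge2(P-A)-C\ge2P-C.
\end{equation}

The triple $(Y,Z,Z')$ has entropy $2P-A$ with respect to the measure
\[
dy\,\sigma_2(dz|y)\,\sigma_2(dz'|y)=dz\,dz'\,\lambda_{z,z'}(dy),\qquad\lambda_{z,z'}=c\,\delta(|y-z|^2-1)\,\delta(|y-z'|^2-1)\,dy.
\]
The measure $\lambda_{z,z'}$ lives on a $(d-2)$-sphere of radius close to $1$ in the hyperplane bisecting $z$ and $z'$. It is a multiple of surface measure by a factor comparable to $|z-z'|^{-1}$. Let $\eta=h(Y|Z,Z')$, taken with respect to $\lambda_{Z,Z'}$. The corresponding entropy with respect to surface measure is $\eta+L_2+O(1)$. The chain rule and \eqref{G} give
\begin{equation}\label{eta}
\eta=2P-A-2B+I_2,\qquad\eta+L_2\le C.
\end{equation}
In particular $\eta$ and $I_2$ are finite, and $\eta+L_2\ge4P-C$. For $d\ge3$, Lemma \ref{sph}(i) applied given $(Z,Z')$ yields
\begin{equation}\label{L1}
\beta L_1\ge\eta+L_2-C_\beta\quad(0<\beta<d-2),\qquad\text{and hence}\qquad L_1\ge8P-C.
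\end{equation}

\subsection{Two entropy inequalities}

\begin{proposition}\label{key}
For $d\ge3$,
\[
(2d+2)(A+B)-(2d+4)P\ge(d-1)I_1+(d+1)I_2+4L_1+4L_2-C.
\]
\end{proposition}

\begin{proof}
Let $D=|\det(Y_1-Z,\dots,Y_d-Z)|$. Since the $Y_a$ lie in the bisecting hyperplane,
\[
D=|\det(Y_1-Z',\dots,Y_d-Z')|=\tfrac12|Z-Z'|\,|\det(Y_2-Y_1,\dots,Y_d-Y_1)|.
\]
Lemma \ref{sph}(ii) with $n=d-2$ now gives
\begin{equation}\label{D}
\E\log D\ge\eta+2L_1+2L_2-C.
\end{equation}

The configuration $(Z,Z',Y_1,\dots,Y_d)$ has entropy $2P-A+(d-1)\eta$ with respect to $dz\,dz'\prod_a\lambda_{z,z'}(dy_a)$. On the set $D>0$ we may integrate in $z$ and $z'$ first. The $d$ unit spheres centered at the $y_a$ then meet in at most two points, and each of the two integrations produces a factor $cD^{-1}$. Hence for $G\ge0$
\[
\int D^2\,G(y_1,\dots,y_d)\,dz\,dz'\prod_a\lambda_{z,z'}(dy_a)\le C\int_{(\R^d)^d}G.
\]
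Since $D>0$ almost surely, $(Y_1,\dots,Y_d)$ has a Lebesgue density. Take $G$ to be this density and apply \eqref{G} with $F=D^2G$. We get
\[
2P-A+(d-1)\eta+2\,\E\log D\le h(Y_1,\dots,Y_d)+C\le dA-(d-1)I_1+C,
\]
where the last step uses $h(Y_a|Y_1,\dots,Y_{a-1})\le h(Y_a|Y_1)=A-I_1$. Substituting \eqref{D} and then \eqref{eta} finishes the proof.
\end{proof}

The terms $L_1$ and $L_2$ are negative. The next lemma trades them for the entropy of the third vertex.

\begin{lemma}\label{spread}
For $0<\varepsilon<1$,
\begin{align}
h(X)&\le I_2+(1-\varepsilon)L_2+C_\varepsilon&&(d\ge2),\label{s1}\\
h(X)&\le I_1+I_2+(1-\varepsilon)(L_1+L_2)+C_\varepsilon&&(d\ge3).\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Define the integer $J\ge0$ by $2^{-J-1}<|Z-Z'|\le2^{-J}$, and let $Q_2$ be the dyadic cube of side $t_2=2^{-J}$ containing $Z$. Then $\E\log t_2=L_2+O(1)$. Applying \eqref{G} with $F(j)=2^{-\varepsilon j/2}$ gives $H(J)\le-\frac\varepsilon2L_2+C_\varepsilon$. The cube $Q_2$ is a function of $(Z,J)$, and it takes boundedly many values once $(Z',J)$ is known. Therefore
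\[
H(Q_2)=I(Q_2;Z')+H(Q_2|Z')\le\big(I_2+H(J)\big)+\big(H(J)+C\big)\le I_2-\varepsilon L_2+C_\varepsilon.
\]
Given $Q_2$, the point $X$ lies in a spherical shell of measure at most $Ct_2$. So $h(X)\le H(Q_2)+L_2+C$, which proves \eqref{s1}.

Construct a cube $Q_1\ni Y$ of side $t_1$ from $(Y_1,Y_2)$ in the same way, so that $H(Q_1)\le I_1-\varepsilon L_1+C_\varepsilon$. Given $(Q_1,Q_2)$, fix $y\in Q_1$ and $z\in Q_2$ with $|y-z|=1$. Then $X$ lies within $Ct_1$ of the unit sphere about $y$ and within $Ct_2$ of the unit sphere about $z$. These spheres are transversal, so $X$ is confined to a set of measure at most $Ct_1t_2$. Thus $h(X)\le H(Q_1)+H(Q_2)+L_1+L_2+C$, which proves \eqref{s2}.
\end{proof}

\subsection{Proof of the bounds in Theorems \ref{t1}(ii) and \ref{t2}}
Put $\alpha=\frac d{d+1}$. The spherical average maps $L^{\frac{d+1}{d}}$ to $L^{d+1}$ \cite{Lit,Str}. Let $\rho_Y,\rho_Z$ be the densities of $Y,Z$. Applying \eqref{G} with $F=\rho_Y(y)^\alpha\rho_Z(z)^\alpha$ gives $P\le\alpha(A+B)+C$, so
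\[
a^*:=(0,\alpha,\alpha)\in\cE.
\]

\step{(A) Dimensions $d\ge6$:} Let $2<\gamma\le\frac52$, and define $\varepsilon$ by $\gamma(1-\varepsilon)=2$. Since $2\gamma\le d-1$, inequality \eqref{s2} shows that the right side in Proposition \ref{key} is at least $2\gamma h(X)-C$. Hence
\begin{equation}\label{gam}
\Big(-\frac{\gamma}{d+2},\frac{d+1}{d+2},\frac{d+1}{d+2}\Big)\in\cE.
\end{equation}

\step{(B) Dimensions $2\le d\le5$:} Write $\Phi\succeq\Psi$ if for every $\varepsilon>0$ we have $\Phi\ge\Psi+\varepsilon P-C_\varepsilon$ for all admissible $V$. By \eqref{L2}, \eqref{L1}, and Lemma \ref{spread},
\[
I_2+L_2\succeq h(X),\qquad I_1+L_1+I_2+L_2\succeq h(X),\qquad(d-2)L_1\succeq\eta+L_2,
\]
where the last two relations require $d\ge3$. For $d=2$ we start from \eqref{eta}. For $d=3,4,5$ we start from Proposition \ref{key}, doubled when $d=4$. When $d=3,4$ we apply the third relation to a term $2L_1$ and substitute for $\eta$ from \eqref{eta}. The results are
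\begin{align*}
d=2:&& A+2B-2P&\succeq I_2+L_2\succeq h(X),\\
d=3:&& 10A+12B-14P&\succeq2(I_1+L_1)+6(I_2+L_2)\succeq6h(X),\\
d=4:&& 21A+22B-26P&\succeq6(I_1+L_1)+9(I_2+L_2)\succeq9h(X),\\
d=5:&& 12A+12B-14P&\succeq4(I_1+L_1)+4(I_2+L_2)\succeq4h(X).
\end{align*}
The set $\cE$ is convex and invariant under exchanging $a_1$ and $a_2$. So in these four dimensions, respectively, the point
\[
b=\big(-\tfrac12,\tfrac34,\tfrac34\big),\quad\big(-\tfrac37,\tfrac{11}{14},\tfrac{11}{14}\big),\quad\big(-\tfrac9{26},\tfrac{43}{52},\tfrac{43}{52}\big),\quad\big(-\tfrac27,\tfrac67,\tfrac67\big)
\]
is a limit of points of $\cE$ with $a_1=a_2$. By \eqref{gam}, the same is true of $b=(-\frac2{d+2},\frac{d+1}{d+2},\frac{d+1}{d+2})$ when $d\ge6$.

\step{(C) Conclusion:} In every dimension $b_1=b_2=1/\kappa_d$ and $b_0+b_1+b_2\ge1$. Suppose that $\alpha<\frac1p<\frac1{\kappa_d}$, and write $\frac1p=(1-\tau)\alpha+\tau b_1$ with $0<\tau<1$. Joining $a^*$ to points of $\cE$ near $b$ and then decreasing the first coordinate, we find that
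\begin{equation}\label{seg}
\big(a_0,\tfrac1p,\tfrac1p\big)\in\cE\quad\text{whenever }a_0<\tau b_0.
\end{equation}
By \eqref{gam}, this also holds for $\tau=1$ when $d\ge6$. If $\frac1p\le\alpha$, then $(a_0,\frac1p,\frac1p)\in\cE$ for every $a_0\le0$, because $a^*\in\cE$.

Since $2\alpha>1$, we have $\tau b_0+\frac2p>1$ for $\tau<1$, so $a_0=1-\frac2p$ is allowed in \eqref{seg}. Proposition \ref{dual} then gives Theorem \ref{t1}(ii) for $p\le2$. For $p\ge2$ it follows from the inequalities of Minkowski and H\"older.

For $d\ge5$ we have $\frac{d+1}{p}=d+\frac{\tau}{d+2}$ and $\tau b_0=-\frac{2\tau}{d+2}$. So $1-\frac1r<\tau b_0$ is exactly the strict form of the third inequality in \eqref{qb}. Proposition \ref{dual} now gives the bounds in Theorem \ref{t2}. \qed

\subsection{Necessity of \eqref{qb}}\label{ex}
Indicator functions of large balls give $\frac1r\le\frac2p$. For the other two conditions let $d\ge4$, and recall that
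\[
T(f,g)(x)=c\iint f(y)g(z)\,\delta(|x-y|^2-1)\,\delta(|x-z|^2-1)\,\delta(|y-z|^2-1)\,dy\,dz.
\]
Suppose that near a unit triangle $(x_0,y_0,z_0)$ the three constraints have invertible derivative in three of the coordinates of $(y,z)$. Then for $x$ near $x_0$ the measure above is locally comparable to Lebesgue measure in the other $2d-3$ coordinates. Write $y=(s\cos\theta,s\sin\theta,y'')$ and $z=(z',z'')\in\R^2\times\R^{d-2}$, and let $\epsilon>0$ be small.

\step{(A) Orthogonal spheres:} Take $x_0=\frac12(e_2+e_4)$, $y_0=e_1/\sqrt2$, and $z_0=e_3/\sqrt2$. Write $z''=t\phi$, where $\phi=(\phi_3,\dots,\phi_d)$ is a unit vector. At this triangle the derivative of the constraints in $(\theta,\phi_4,t)$ is triangular and invertible. Restrict the other coordinates by $|s-2^{-1/2}|,|y''|,|z'|<\epsilon$, leaving $\phi_5,\dots,\phi_d$ in a fixed small ball. This set of parameters has measure comparable to $\epsilon^{d+1}$, and on it $|y-z|=1$ forces $t=2^{-1/2}+O(\epsilon)$. Thus for
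\[
E=\{y:|s-2^{-1/2}|<\epsilon,\ |y''|<\epsilon\},\qquad F=\{z:|z'|<\epsilon,\ |t-2^{-1/2}|<C\epsilon\}
\]
we have $T(1_E,1_F)\ge c\epsilon^{d+1}$ on a fixed neighborhood of $x_0$. Since $|E||F|\le C\epsilon^{d-1}\epsilon^3$, boundedness requires $\frac{d+2}{p}\le d+1$.

\step{(B) A great circle:} Take $x_0=\frac12(e_1+e_2+\sqrt2e_3)$, $y_0=e_1$, and $z_0=0$. The derivative in $(\theta,z_3,s)$ is triangular and invertible. Restrict the other coordinates by $|z'|<\epsilon$ and $|y''|,|z_4|,\dots,|z_d|<\epsilon^{1/2}$. This set has measure comparable to $\epsilon^{d-1/2}$. If $x$ is near $x_0$ and $||x|-1|<\epsilon^{1/2}$, then $|x-z|=1$ forces $z_3=O(\epsilon^{1/2})$, and then $|y-z|=1$ forces $s=1+O(\epsilon)$. Thus for
\[
E=\{y:|s-1|<C\epsilon,\ |y''|<\epsilon^{1/2}\},\qquad F=\{z:|z'|<\epsilon,\ |z''|<C\epsilon^{1/2}\}
\]
we have $\|T(1_E,1_F)\|_r\ge c\epsilon^{d-\frac12+\frac1{2r}}$ and $|E||F|\le C\epsilon^{d+1}$. This gives the third condition in \eqref{qb} and completes the proof of Theorem \ref{t2}. \qed

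\section{The Full Banach Range for $S^k$ for $d\ge k$}

Theorem \ref{t3} rests on the following inequality. To prove it we surround one vertex by enough neighbors to determine it, which produces a Jacobian. We then bound this Jacobian from below by surrounding a second vertex.

\begin{theorem}\label{ent}
If $d\ge k\ge1$ and $V$ has a bounded, compactly supported density with respect to $\nu$ and satisfies \eqref{loc}, then
\[
h(V)\le\frac d{d+k}\sum_{i=0}^kh(V_i)+C.
\]
\end{theorem}

\begin{proof}
Put $n=d-k$. Partition $\{0,\dots,k\}$ into sets $K$ and $N$ with $|N|=m+1\ge2$. For distinct $i,j\in N$ let $\rho_i(\cdot|v_K)$ be the conditional density of $V_i$ given $V_K$, and put
\[
h_i=h(V_i|V_K),\qquad\iota_{ij}=h(V_i|V_K,V_j)-h_i.
\]
By the chain rule $\iota_{ij}=\iota_{ji}$. Because the reference measures differ, $\iota_{ij}$ can have either sign. We will show that
\begin{equation}\label{main}
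h_i+h_j+n\iota_{ij}+\sum_{l\in N\setminus\{i\}}\iota_{il}+\sum_{l\in N\setminus\{j\}}\iota_{jl}\le C.
\end{equation}
Fix $i$ and $j$, and let $N'=N\setminus\{i,j\}$.

\step{(A) Neighbors of $V_j$:} Given $(V_K,V_j)$, take independent points $Y_0=V_i,Y_1,\dots,Y_n$ with the conditional law of $V_i$. Independently of these, take independent points $W_l$, $l\in N'$, with the conditional laws of the $V_l$. The conditional entropy of $(V_j,W,Y)$ given $V_K$ is
\[
h_j+\sum_{l\in N'}(h_l+\iota_{jl})+(n+1)(h_i+\iota_{ij}).
\]
The list of points $v_l$ ($l\in K$), $w_l$ ($l\in N'$), $y_0,\dots,y_n$ has $(k-m)+(m-1)+(n+1)=d$ members. For $z$ in this list let $\ell_z$ be its prescribed distance from $v_j$. Let $D$ be the absolute value of the determinant of the $d$ vectors $z-v_j$. By \eqref{leray}, on $\{D>0\}$ the reference measure is a constant times
\[
\Big[\prod_z\delta(|v_j-z|^2-\ell_z^2)\,dv_j\Big]\prod_{l\in N'}\sigma_l(dw_l|v_K)\prod_{a=0}^n\sigma_i(dy_a|v_K).
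\]
The bracket is $(2^dD)^{-1}$ times counting measure on at most two points. Hence
\[
F=D\prod_{l\in N'}\rho_l(w_l|v_K)\prod_{a=0}^n\rho_i(y_a|v_K)
\]
has integral at most $C$, and \eqref{G} gives
\begin{equation}\label{star}
h_j+n\iota_{ij}+\sum_{l\in N\setminus\{j\}}\iota_{jl}+\E\log D\le C.
\end{equation}
If $n=0$, then $D\ge c$ by \eqref{loc}, and adding \eqref{star} to its counterpart with $i$ and $j$ exchanged proves \eqref{main}. From now on $n\ge1$.

\step{(B) Reduction to an $n$-dimensional determinant:} Let $\omega_l=R_0(u_j-u_l)$, so that $\omega_j=0$ and $|V_l-V_j-\omega_l|\le\varepsilon_0$. The $\omega_l$ span a $k$-plane $\Pi$, and we identify $\Pi^\perp$ with $\R^n$. Put $U=(V_K,V_j,W)$. For a value $u$ of $U$, let $\Lambda_u$ be the span of the $k-1$ vectors $v_l-v_j$ ($l\in K$) and $w_l-v_j$ ($l\in N'$). These vectors are within $\varepsilon_0$ of the corresponding $\omega_l$, so
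\[
\R^d=\Lambda_u\oplus\R\omega_i\oplus\Pi^\perp.
\]
For $y$ in the closed ball $\mathcal B$ of radius $\varepsilon_0$ about $v_j+\omega_i$, write $y-v_j=\zeta+t\omega_i+\xi$ accordingly. Then $t\in[\frac12,2]$, and we define $\pi_u(y)=\xi/t\in\R^n$. Column operations show that
\begin{equation}\label{red}
D\ge c\,\big|\det\big(\pi_U(Y_1)-\pi_U(Y_0),\dots,\pi_U(Y_n)-\pi_U(Y_0)\big)\big|.
\end{equation}

Now let $z_l$, $l\ne i$, be any $k$ points with $|z_l-v_j-\omega_l|\le2\varepsilon_0$, and consider the map
\[
y\mapsto\big(\pi_u(y),\,(|y-z_l|^2)_{l\ne i}\big)\in\R^n\times\R^k,\qquad y\in\mathcal B.
\]
Its derivative is within $O(\varepsilon_0)$ of the linear map $y\mapsto(\mathrm{proj}_{\Pi^\perp}y,\,(2(\omega_i-\omega_l)\cdot y)_{l\ne i})$. This linear map is invertible, because the vectors $\omega_i-\omega_l$ span $\Pi$. Since $\mathcal B$ is convex and $\varepsilon_0$ is small, our map is injective with Jacobian comparable to $1$. Therefore, for all $q\ge0$ and all real numbers $s_l$,
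\begin{equation}\label{slice}
\int_{\mathcal B}q(\pi_u(y))\prod_{l\ne i}\delta(|y-z_l|^2-s_l)\,dy\le C\int_{\R^n}q.
\end{equation}

Take $z_l=v_l$ for $l\in K\cup\{j\}$ and $z_l=v_j+\omega_l$ for $l\in N'$, and integrate \eqref{slice} over the bounded range of the $s_l$ with $l\in N'$. This shows that $\pi_u$ pushes the restriction of $\sigma_i(\cdot|v_K,v_j)$ to $\mathcal B$ forward to a measure with bounded density. So, given $U=u$, the point $\pi_u(V_i)$ has a density $q_u$ with uniformly bounded support. This density is at most a finite constant, depending on $V$, divided by the density of $V_{K\cup\{j\}}$ at $(v_K,v_j)$. In particular $\log q_U(\pi_U(V_i))$ is integrable. The $Y_a$ are independent and identically distributed given $U$, so Lemma \ref{det} and \eqref{red} give
\begin{equation}\label{detlow}
\E\log D\ge h(\pi_U(V_i)|U)-C.
\end{equation}

\step{(C) Neighbors of $V_i$:} Given $(V_K,V_i)$, take independent points $W_l'$, $l\in N'$, with the conditional laws of the $V_l$, and independent of $(V_j,W)$. By \eqref{loc}, $|W'_l-V_j-\omega_l|\le2\varepsilon_0$. The conditional entropy of $(V_i,V_j,W',W)$ given $V_K$ is
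\[
h_i+\sum_{l\in N\setminus\{i\}}(h_l+\iota_{il})+h(W|V_K,V_j).
\]
Put $z_l=v_l$ for $l\in K\cup\{j\}$ and $z_l=w'_l$ for $l\in N'$. We work on the set where $v_i\in\mathcal B$, where $u$ is as in (B), and where $|z_l-v_j-\omega_l|\le2\varepsilon_0$. By \eqref{leray}, the reference measure there is a constant times
\[
\Big[\prod_{l\ne i}\delta(|v_i-z_l|^2-\ell_{il}^2)\,dv_i\Big]\prod_{l\in N'}\sigma_l(dw_l|v_K,v_j)\prod_{l\in N'}\sigma_l(dw'_l|v_K)\;\sigma_j(dv_j|v_K).
\]
Let $\rho(w|v_K,v_j)$ be the conditional density of $W$. On this set define
\[
F=q_u(\pi_u(v_i))\,\rho(w|v_K,v_j)\,\rho_j(v_j|v_K)\prod_{l\in N'}\rho_l(w'_l|v_K),
\]
and let $F=0$ elsewhere. Integrating first in $v_i$ and using \eqref{slice}, we see that $F$ has integral at most $C$. So \eqref{G} gives
\[
h_i+\sum_{l\in N\setminus\{i\}}\iota_{il}\le h(\pi_U(V_i)|U)+C.
\]
Together with \eqref{star} and \eqref{detlow}, this proves \eqref{main}.

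\step{(D) Averaging over the vertices:} For $0\le s\le k$ let $g_s$ be the average of $h(V_i|V_K)$ over all $K$ with $|K|=s$ and all $i\notin K$. Average \eqref{main} over all $K,i,j$ with $|K|=s=k-m$. Each $h$ term averages to $g_s$ and each $\iota$ term to $g_{s+1}-g_s$. The total weight of the $\iota$ terms is $n+2m=d+k-2s$. Thus
\[
(d+k-2s)\,g_{s+1}\le(d+k-2s-2)\,g_s+C,\qquad0\le s<k.
\]
The coefficients are nonnegative, so by induction $g_s\le\frac{d+k-2s}{d+k}\,g_0+C$. Finally, averaging the chain rule over all orderings of the vertices gives
\[
h(V)=\sum_{s=0}^kg_s\le\frac{(k+1)d}{d+k}\,g_0+C=\frac d{d+k}\sum_{i=0}^kh(V_i)+C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{t3} and \ref{t1}(i)]
For a nonempty set $J\subseteq\{0,\dots,k\}$ put $b^J=\frac d{d+|J|-1}1_J$. We have $h(V)\le h(V_J)$, and when $|J|\ge2$ Theorem \ref{ent} applies to the face $V_J$, provided $\varepsilon_0$ is small enough for every face. Hence $b^J\in\cE$ for all $J$.

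Suppose that $a$ satisfies \eqref{poly}. List its coordinates as $a_{(1)}\ge\dots\ge a_{(k+1)}$, put $a_{(k+2)}=0$, and let $J_s$ be the set of indices of the $s$ largest coordinates. Then
\[
a=\sum_{s=1}^{k+1}\theta_sb^{J_s},\qquad\theta_s=\frac{d+s-1}{d}\big(a_{(s)}-a_{(s+1)}\big)\ge0,\qquad\sum_s\theta_s=\frac{(d-1)a_{(1)}+\sum_ja_j}{d}\le1.
\]
Since $\cE$ is convex and contains $0$, we have $a\in\cE$. For $r<\infty$ the bound follows from Proposition \ref{dual}. For $r=\infty$, condition \eqref{poly} forces every $p_i=\infty$, and the bound is trivial.

Conversely, boundedness implies $\int\prod_{i=0}^kf_i(v_i)\,d\nu\le C\prod_{i=0}^k\|f_i\|_{1/a_i}$. Large balls give $\sum a_j\ge1$. For the other conditions we argue as in \cite{BoF}. Let $f_i$ be the indicator function of $\{|x|\le\epsilon\}$, and for $j\ne i$ let $f_j$ be the indicator function of $\{||x|-\ell_{ij}|\le\epsilon\}$. The integral equals $c\epsilon^d$, so letting $\epsilon\to0$ gives $da_i+\sum_{j\ne i}a_j\le d$. For $k=2$, the conditions \eqref{poly} are \eqref{BF}.
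\end{proof}

Taking $J=\{1,\dots,k\}$ and decreasing the coordinate $a_0$ gives one more consequence of Proposition \ref{dual}.

\begin{corollary}
For $d\ge k$ and $\frac{d+k-1}{kd}\le s\le1$, we have $S^k\colon L^{\frac{d+k-1}{d}}\times\cdots\times L^{\frac{d+k-1}{d}}\to L^s$.
\end{corollary}

\noindent For $k\ge3$ this goes beyond the bounds $L^{kr}\times\cdots\times L^{kr}\to L^r$, $r>\frac{d+1}{2d}$, of \cite[Section 6]{IPS}.

\begin{thebibliography}{99}
\bibitem{BBBCF} J. Bennett, N. Bez, S. Buschenhenke, M. Cowling, and T. Flock, \emph{On the nonlinear Brascamp--Lieb inequality}, arXiv:1811.11052.
\bibitem{BoF} T. Borges and B. Foster, \emph{Bounds for lacunary bilinear spherical and triangle maximal functions}, arXiv:2305.12269.
\bibitem{CCE} E. Carlen and D. Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. \textbf{19} (2009), 373--405.
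\bibitem{Ch84} M. Christ, \emph{Estimates for the $k$-plane transform}, Indiana Univ. Math. J. \textbf{33} (1984).
\bibitem{Ch98} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices (1998).
\bibitem{CLM} B. Cook, N. Lyall, and \'A. Magyar, \emph{Multilinear maximal operators associated to simplices}, arXiv:2006.15723.
\bibitem{Er} P. Erd\H os, \emph{On sets of distances of $n$ points in Euclidean space}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{5} (1960).
\bibitem{GK} L. Grafakos and N. Kalton, \emph{Some remarks on multilinear maps and interpolation}, Math. Ann. \textbf{319} (2001), 151--180.
\bibitem{GI} A. Greenleaf and A. Iosevich, \emph{On triangles determined by subsets of the Euclidean plane, the associated bilinear operators and applications to discrete geometry}, Anal. PDE \textbf{5} (2012), 397--409.
\bibitem{GIKL} A. Greenleaf, A. Iosevich, B. Krause, and A. Liu, \emph{Bilinear generalized Radon transforms in the plane}, arXiv:1704.00861.
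\bibitem{Gr} P. Gressman, \emph{On multilinear determinant functionals}, Proc. Amer. Math. Soc. \textbf{139} (2011).
\bibitem{IPP} A. Iosevich, E. A. Palsson, and M.-Q. Pham, \emph{Asymmetric $L^p$-improving and maximal estimates for the triangle averaging operator}, arXiv:2610.42061.
\bibitem{IPS} A. Iosevich, E. A. Palsson, and S. R. Sovine, \emph{Simplex averaging operators: quasi-Banach and $L^p$-improving bounds in lower dimensions}, arXiv:2109.09017.
\bibitem{LS} J. L. X. Li and B. Szegedy, \emph{On the logarithmic calculus and Sidorenko's conjecture}, preprint (2011).
\bibitem{Lit} W. Littman, \emph{$L^p$--$L^q$ estimates for singular integral operators arising from hyperbolic equations}, Proc. Sympos. Pure Math. \textbf{23} (1973).
\bibitem{PS} E. A. Palsson and S. R. Sovine, \emph{The triangle averaging operator}, J. Funct. Anal. \textbf{279} (2020), 108671.
\bibitem{St} B. Stovall, \emph{Quasi-extremals for convolution with surface measure on the sphere}, Illinois J. Math. \textbf{53} (2009).
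\bibitem{Str} R. Strichartz, \emph{Convolutions with kernels having singularities on a sphere}, Trans. Amer. Math. Soc. \textbf{148} (1970).
\end{thebibliography}
\end{document}
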